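\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tp}{\mathsf{tp}}

\title{One Alternation Defines Every Set of $n$-Bit Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmosino, Fagin, Immerman, Kolaitis, Lenchner, Sengupta and Williams proved that $(1+\varepsilon)\frac{n}{\log(n)}+O_\varepsilon(1)$ first-order quantifiers suffice to separate any two disjoint sets of $n$-bit strings, and that $\frac{n}{\log(n)}$ can be necessary. Their upper bound comes from a recursive strategy in a multi-structural game. We prove it by writing down one sentence and checking it directly, with no games and no induction. The sentence has a single quantifier alternation. A small variation determines the worst-case number of quantifiers up to an additive $O(\log(n))$.
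\end{abstract}

\section{Introduction}\label{sec:intro}

Given an arbitrary set of $n$-bit strings, how few quantifiers can a first-order (FO) description of it have? Immerman~\cite{Imm81} introduced the number of quantifiers as a complexity measure, together with a game that captures it. Fagin, Lenchner, Regan and Vyas~\cite{FLRV} later rediscovered the game under the name \emph{multi-structural} (MS) game; see also~\cite{FLVW}. Using these games, Carmosino et al.~\cite{Parallel} showed that $(1+\varepsilon)\frac{n}{\log(n)}+O_\varepsilon(1)$ quantifiers always suffice, and they gave a lower bound of $\frac{n}{\log(n)}$ by counting. The subsequent paper~\cite{Boolean}, which also works with MS games, presents this pair of bounds as its Theorem~A.

In this paper, we give a short, self-contained proof of that theorem. Our sentences consist of one existential block followed by one universal block, whereas those of~\cite{Parallel} alternate $\Theta(\log(n))$ times. We do not revisit the logarithmic bounds of~\cite{Parallel,Boolean} for linear orders and for small sets of strings, and we do not use them.

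\medskip\noindent{\bf The Earlier Proof. }
The strategy in~\cite{Parallel} has two stages. First, about $n/\log(n)$ existential moves are spent on giving each string its own permutation of the pebbles. Second, the string so named is told apart from all others by a recursion of depth $\lceil\log_3(n)\rceil$, which cuts it into thirds at each level. A Parallel Play Lemma merges the sub-games that arise in both stages, and the fundamental theorem of MS games converts the strategy into a sentence.

\medskip\noindent{\bf Markers: High-Level Idea. }
The first stage uses only the relative order of its pebbles, so their locations are ours to choose. We spread them evenly and call them \emph{markers}. They then cut the string into gaps of length at most about $\log(n)$, and one block of about $\log(n)$ universal variables can read any gap in full. Nothing is left to recurse on.

For example, take $w=01\underline{1}00\underline{0}10\underline{1}$, with the markers underlined, and let the order $x_2<x_1<x_3$ be the name of $w$. Three universal variables can say the following: the bits at the markers are $1,0,1$; the gaps before the markers are subsequences of $01$, $00$ and $10$; and nothing follows the last marker. The only $9$-bit string that fits is $w$. The other five orders of $x_1,x_2,x_3$ can name five other strings, and the same three universal variables check those too.

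Naming strings by permutations, comparing them piece by piece, and sharing quantifiers among cases are all ideas from~\cite{Parallel}. The lower bound is also their argument, in the tradition of Riordan and Shannon~\cite{RS}. Our contribution is to let one tuple both name the string and cut it up. Sentences of the form $\exists^*\forall^*$ were used by Pikhurko and Verbitsky~\cite{PV} to identify a structure among those of the same size. On words, such sentences are classically related to products of languages separated by marked letters; see Perrin and Pin~\cite{PP}.

\medskip\noindent{\bf Outline of the Paper. }
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:markers} constructs the sentence (Lemma~\ref{lem:marker}). Section~\ref{sec:strings} derives the upper bound (Theorem~\ref{thm:upper}) and the lower bound (Proposition~\ref{prop:lower}). It ends with a refinement that the main proof does not need (Theorem~\ref{thm:sharp}), which answers a question from~\cite{Parallel}. Section~\ref{sec:conclusion} lists open problems.

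\section{Preliminaries}\label{sec:prelims}

Logarithms are in base $2$, and $[n]=\{1,\ldots,n\}$. Throughout, $n\geq2$.

\subsection{Strings and Sentences}

As in~\cite{Parallel}, a string $w\in\{0,1\}^n$ is a structure on the set $[n]$ of \emph{positions}, with the order $<$, the unary relation $S=\{p:w_p=1\}$, and the constants $\mathsf{min}=1$ and $\mathsf{max}=n$. Formulas use equality and the connectives $\lnot,\land,\lor$. Conversion to prenex form preserves the number of quantifiers. The \emph{signature} of a prenex sentence is its sequence of quantifiers.

A sentence \emph{separates} $(\cA,\cB)$ if it is true on all of $\cA$ and false on all of $\cB$. It \emph{defines} $\cA\subseteq\{0,1\}^n$ if it separates $(\cA,\{0,1\}^n-\cA)$. Such a sentence separates $\cA$ from every set of $n$-bit strings disjoint from $\cA$.

\subsection{Types and Embeddings}

For $\bar a\in[n]^m$, the \emph{type} $\tp(w,\bar a)$ is the conjunction of all the formulas $x_i<x_j$, $x_i=x_j$, $S(x_i)$ and their negations (for $i,j\in[m]$) that hold in $w$ when $\bar x=\bar a$. A tuple satisfies its own type and no other type in the same variables.

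An \emph{embedding} from $v$ to $w$ is a strictly increasing map $f$, from some set of positions of $v$ to the positions of $w$, with $w_{f(p)}=v_p$ for all $p$ in its domain. Thus $\tp(v,\bar b)=\tp(w,\bar a)$ exactly when $b_i\mapsto a_i$ is a well-defined embedding.

\section{Markers}\label{sec:markers}

The following lemma is the only tool needed for the upper bounds.

\begin{lemma}[Marker Lemma]\label{lem:marker}
Let $\cA\subseteq\{0,1\}^n$ and $m,k\geq1$. Suppose that each $w\in\cA$ is assigned a tuple $\bar a^w\in[n]^m$ so that:
\begin{enumerate}
\item The types $\tp(w,\bar a^w)$, for $w\in\cA$, are pairwise distinct.
\item For each $w\in\cA$, any $k$ consecutive positions include an entry of $\bar a^w$.
\end{enumerate}
Then $\cA$ is defined by the sentence
\[
\varphi\;:=\;\exists x_1\cdots\exists x_m\;\forall x_{m+1}\cdots\forall x_{m+k}\;\bigvee_{w\in\cA}\;\bigvee_{\bar c\in[n]^k}\tp(w,\bar a^w\bar c).
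\]
\end{lemma}

\begin{proof}
Every $w\in\cA$ satisfies $\varphi$, with witness $\bar a^w$.

Conversely, let $v\in\{0,1\}^n$ satisfy $\varphi$ with witness $\bar b$. For every $\bar d\in[n]^k$, there are $w\in\cA$ and $\bar c$ with $\tp(v,\bar b\bar d)=\tp(w,\bar a^w\bar c)$. In particular $\tp(v,\bar b)=\tp(w,\bar a^w)$, so by condition~1 the string $w$ is the same for all $\bar d$. Hence the embedding $f\colon b_i\mapsto a^w_i$ from $v$ to $w$ has the following property:
\begin{equation}
\text{$f$ extends to an embedding on any $k$ or fewer further positions of $v$.}\tag{$*$}
\end{equation}

Removing the entries of $\bar b$ from $v$ leaves gaps $G_0,\ldots,G_j$, listed from left to right and possibly empty. Removing the entries of $\bar a^w$ from $w$ leaves corresponding gaps $H_0,\ldots,H_j$. Every embedding that extends $f$ sends positions of $G_i$ into $H_i$. By condition~2 we have $|H_i|<k$. Then $|G_i|<k$ as well, since otherwise $(*)$ would inject $k$ positions into $H_i$. So $(*)$ extends $f$ to the whole of $G_i$.

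The union of these extensions, one for each gap, embeds all of $v$ in $w$. The only strictly increasing map from $[n]$ to $[n]$ is the identity, so $v=w\in\cA$.
\end{proof}

We will meet condition~2 by spacing the markers evenly. For $1\leq j\leq n$, let
\[
P_j:=\{\lfloor n/j\rfloor,\lfloor 2n/j\rfloor,\ldots,\lfloor jn/j\rfloor\}.
\]
This is a set of $j$ positions, and any $\lceil n/j\rceil$ consecutive positions include one of them.

\section{Arbitrary Sets of Strings}\label{sec:strings}

\subsection{The Upper Bound}

\begin{theorem}[Arbitrary Sets --- \emph{Upper Bound}]\label{thm:upper}
Let $\varepsilon>0$. For every $n$, any two disjoint sets $\cA,\cB$ of $n$-bit strings are separated by a sentence with at most $(1+\varepsilon)\frac{n}{\log(n)}+O_\varepsilon(1)$ quantifiers and with signature of the form $\exists^*\forall^*$.
\end{theorem}

\begin{proof}
Let $m=\lceil(1+\varepsilon/2)\,n/\log(n)\rceil$. For all large $n$, we have $m\leq n$ and
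\[
\log(m!)\;\geq\;m\log(m/e)\;=\;(1+\varepsilon/2-o(1))\,n\;\geq\;n.
\]
So we can give each $w\in\cA$ its own ordering $\bar a^w$ of the set $P_m$. Different orderings have different types. By Lemma~\ref{lem:marker}, $\cA$ is defined with $m+\lceil n/m\rceil$ quantifiers, which is at most $(1+\varepsilon)\frac{n}{\log(n)}$ for large $n$.

For the finitely many remaining $n$, use $\exists x_1\cdots\exists x_n\bigvee_{w\in\cA}\tp(w,(1,\ldots,n))$, whose $n$ quantifiers fit in the $O_\varepsilon(1)$ term.
\end{proof}

\begin{remark}
The one alternation cannot be avoided. For $t\geq2$, the strings $0^t10^t$ and $0^{t-1}10^{t+1}$ realize the same types of tuples made of $\mathsf{min}$, $\mathsf{max}$ and $t-2$ other entries. So a purely existential or purely universal sentence needs at least $t-1$ quantifiers to separate them.
\end{remark}

\subsection{The Lower Bound}

For completeness, we give the counting argument of~\cite{Parallel}, in a form that accounts for the constants and for ties between variables. Let $T(m)$ be the number of types in $m$ variables, over strings of all lengths. A type is determined by the bit of each entry and its rank among the distinct entries, so $T(m)\leq(2m)^m$.

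\begin{proposition}[Arbitrary Sets --- \emph{Lower Bound}]\label{prop:lower}
For all large $n$, some set $\cA$ with $\emptyset\neq\cA\subsetneq\{0,1\}^n$ needs more than $n/\log(n)$ quantifiers to be defined.
\end{proposition}

\begin{proof}
Put a sentence with at most $q$ quantifiers in prenex form, and pad it to exactly $q$ quantifiers. There are $2^q$ possible signatures. The truth of the quantifier-free part depends only on the type of $(x_1,\ldots,x_q,\mathsf{min},\mathsf{max})$, so this part is described by a set of types in $q+2$ variables. Such sentences therefore define at most $2^{q+T(q+2)}$ sets. If they define all $2^{2^n}$ sets, then
\begin{equation}\label{eq:count}
2^n\;\leq\;q+T(q+2).
\end{equation}
For $q=\lfloor n/\log(n)\rfloor$, the logarithm of the right side is at most
\[
1+(q+2)\log(2q+4)\;=\;\Big(\frac{n}{\log(n)}+O(1)\Big)\big(\log(n)-\log\log(n)+O(1)\big),
\]
which is less than $n$ for large $n$. So some set $\cA$ is not definable with $q$ quantifiers. It is neither empty nor all of $\{0,1\}^n$, since those two sets need no quantifiers.
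\end{proof}

This completes the proof of the main theorem of~\cite{Parallel}.

\subsection{Narrowing the Gap}

Let $Q(n)$ be the least number of quantifiers with which every subset of $\{0,1\}^n$ can be defined. Carmosino et al.~\cite{Parallel} ask whether the factor $1+\varepsilon$ can be removed from the upper bound. We show that it cannot, as $Q(n)-n/\log(n)$ is unbounded. To match~\eqref{eq:count}, we name strings by general types in place of permutations.

Let $s(m,j)$ be the number of surjections from $[m]$ to $[j]$. A type with $j$ distinct entries amounts to such a surjection together with $j$ bits, so
\[
T(m)=\sum_{j=1}^m2^j\,s(m,j)\;\geq\;2^m\,m!.
\]
Let $\mu=\mu(n)$ be the least $m$ with $T(m)\geq2^n$. Note that $2\leq\mu\leq n$.

\begin{theorem}[Arbitrary Sets --- \emph{Refined}]\label{thm:sharp}
We have $\mu-3\leq Q(n)\leq\mu+O(\log(n))$, and $\exists^*\forall^*$ sentences achieve the upper bound. In particular,
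\[
Q(n)=\frac{n}{\log(n)}+(1+o(1))\,\frac{n\log\log(n)}{(\log(n))^2}.
\]
\end{theorem}

\begin{proof}
From $(\mu-1)!<2^n\leq(2\mu)^\mu$ we get $n=\mu(\log(\mu)+O(1))$. Hence $\log(\mu)=\log(n)-\log\log(n)+O(1)$, and
\[
\mu=\frac{n}{\log(n)-\log\log(n)+O(1)}.
\]
So the displayed estimate for $Q(n)$ follows from the two bounds.

\smallskip\noindent\textbf{Lower Bound:} Appending a new rightmost entry, with either bit, shows that $T(m+1)\geq2T(m)$. For $q=Q(n)$, inequality~\eqref{eq:count} then gives $2^n\leq2T(q+2)\leq T(q+3)$. Thus $\mu\leq q+3$.

\smallskip\noindent\textbf{Upper Bound:} Choose $j\leq\mu$ with $2^js(\mu,j)\geq T(\mu)/\mu\geq2^n/\mu$. Then
\[
(2j)^\mu\;\geq\;2^js(\mu,j)\;\geq\;\frac{2^n}{\mu}\;>\;\frac{\mu!}{\mu^2}\;\geq\;\Big(\frac{\mu}{4e}\Big)^{\mu},
\]
so $j>\mu/(8e)$. It follows that $\lceil n/j\rceil=O(\log(n))$, and that $j^2\geq\mu$ for large $n$. For such $n$,
\[
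s(\mu+2,j)\;\geq\;j^2s(\mu,j)\;\geq\;2^{n-j}.
\]
Hence we can encode the $n-j$ bits of $w$ outside $P_j$ injectively by a $(\mu+2)$-tuple $\bar a^w$ whose set of entries is exactly $P_j$. The type $\tp(w,\bar a^w)$ records the bits of $w$ on $P_j$. It also records the rank of each entry, which determines $\bar a^w$ and hence the remaining bits of $w$. These types are therefore pairwise distinct, and Lemma~\ref{lem:marker} defines any $\cA\subseteq\{0,1\}^n$ with $\mu+2+\lceil n/j\rceil$ quantifiers.
\end{proof}

\section{Conclusions \& Open Problems}\label{sec:conclusion}

One explicit $\exists^*\forall^*$ sentence gives the upper bound of~\cite{Parallel}. In the worst case, allowing more alternations saves at most $O(\log(n))$ quantifiers. Two questions remain.

\begin{itemize}
\item Is $Q(n)=\mu(n)+O(1)$? The universal block in Lemma~\ref{lem:marker} only checks the string, and one might hope to make it carry part of the name as well.
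\item As asked in~\cite{Parallel}, is there an explicit set of $n$-bit strings that needs $n/\log(n)$ quantifiers? The counting argument does not supply one.
\end{itemize}

\end{document}
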